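\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Str}{\mathbb S_{\rm trans}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Instability of conformally continued wormholes\\
with an arbitrary charge in scalar-tensor gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the static, spherically symmetric wormholes that arise in
scalar-tensor theories with a massless scalar field by conformal continuation
through a sphere where the nonminimal coupling function vanishes. They were
found to be unstable for zero or small electric charge, whereas a recent
numerical study of one family concluded that any nonzero charge makes them
stable. We prove that they are unstable for every charge. Each side of the
transition sphere carries exactly one growing radial mode. The larger increment
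has a positive lower bound independent of the charge, and the two increments
differ whenever the charge is nonzero. A charged wormhole therefore has no
smooth growing mode. Instead, generic linear perturbations make the radii of
the transition sphere on its two sides separate exponentially. For the full
nonlinear equations we exhibit arbitrarily small smooth perturbations whose
smooth, spherically symmetric evolution cannot be continued past the moment when
they reach this sphere. All proofs are analytic.
\end{abstract}

\section{Introduction}

A traversable wormhole in general relativity needs a source that violates the
null energy condition \cite{MT}. Nonminimally coupled scalar fields can provide
this without a phantom kinetic term, and they give exact wormhole solutions,
both neutral and charged \cite{br73,BV}. Whether these solutions survive small
perturbations has received conflicting answers.

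The natural setting is the class of scalar-tensor theories (STT) with the action
\begin{equation}\label{act}
 S=\int d^4x\sqrt{-g}\,\big[f(\phi)R-h(\phi)g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}
      -F_{\mu\nu}F^{\mu\nu}\big],
 \qquad l(\phi):=fh+\tfrac32\Big(\frac{df}{d\phi}\Big)^2>0,
\end{equation}
in the signature $(-+++)$. It includes the nonminimal coupling $f=1-\xi\phi^2$,
$h=1$, and the Brans--Dicke theory with $\omega=0$, where $f=\phi$, $h=0$. The
wormholes in question exist due to a conformal continuation \cite{CC}. They
contain a regular transition sphere $\Str$ on which $f$ changes its sign, and each
of the two regions $f>0$ and $f<0$ is conformal to its own singular Einstein-frame
space-time.

Bronnikov and Grinyok showed that the neutral wormholes have a growing radial
mode \cite{BG04}. (The opposite conclusion was drawn in \cite{McT}; our results
confirm \cite{BG04}.) In \cite{BG05} they extended the instability to small
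charges $q$ by operator perturbation theory, and they conjectured from numerical
evidence that large charges stabilize the wormhole. Bronnikov, Bolokhov,
Skvortsova, Ibadov and Shaymanova \cite{BD25} later pointed out that a smooth mode
must have the same increment in both regions. For the Brans--Dicke wormholes they
found numerically a growing mode in each region, with different increments at
$q\ne0$, and concluded that these charged wormholes are stable. Bronnikov and
Ibadov \cite{TG26} have applied the same criterion to the similar transition
surfaces of ``trapped ghost'' fields. They observed that each side then evolves
from its own data, and left open whether general initial data can be evolved
across such a surface.

It has long been known that a zero of $f$ is dangerous. It gives rise to
instabilities in cosmology \cite{Star}, the usual initial-value formulation
degenerates there \cite{FL}, and the region $f<0$ contains ghosts \cite{KMS}.
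These facts do not by themselves decide the classical radial stability of a given
wormhole.

The purpose of this paper is to decide it for all charges and all the theories
(\ref{act}) that admit such wormholes. Theorem 1 determines the number of growing
modes in each region, bounds the larger increment from below uniformly in $q$, and
proves that the two increments differ for every $q\neq0$. This disproves the
conjecture of \cite{BG05} and turns the numerical finding of \cite{BD25} into a
theorem. It also shows that the small-charge mode of \cite{BG05} cannot be
continuous at $\Str$.

We then show that the absence of a common mode does not mean stability. By
Theorem 2, generic linear perturbations open an exponentially growing
discontinuity at $\Str$. By Theorem 3, our main result, the nonlinear equations
have arbitrarily small smooth initial perturbations for which no smooth,
spherically symmetric evolution exists beyond an arbitrarily short time. For
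conformal continuations, the question raised in \cite{TG26} thus has a negative
answer, both in linear theory and beyond it.

\section{Charged wormhole solutions}

\subsection{Field equations across the transition sphere}

Let $f$ and $h$ be smooth, and let $f$ have a single zero $\phi_0$, with
$df/d\phi>0$ there. The mapping $\bar g_{\mu\nu}=|f|g_{\mu\nu}$,
$d\psi/d\phi=\sqrt l/f$ \cite{Wag} gives the Einstein-frame equations
\begin{equation}\label{EE}
 \bar R_{\mu\nu}=\psi_{,\mu}\psi_{,\nu}
   +2({\rm sign}f)\big(F_{\mu\alpha}F_\nu{}^\alpha
   -\tfrac14\bar g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}\big),
 \qquad \bar\Box\psi=0 .
\end{equation}
We replace $\psi$, which is infinite on $\Str$, by a field $z(\phi)$ such that
$d\ln|z|=\sqrt{2/3}\,d\psi$. Since $\sqrt{2l/3}/f=(\phi-\phi_0)^{-1}$ plus a smooth
function, $z$ can be chosen smooth and increasing, with a simple zero at $\phi_0$.
It is then fixed up to a positive factor, and $f/z$ is smooth and positive.

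Write a spherically symmetric Jordan-frame metric as
\begin{equation}\label{ds}
 ds^2=r^2(\gamma_{ab}dx^adx^b+d\Omega^2),\qquad a,b=0,1,
\end{equation}
and put
\[
 \rho=fr^2,\qquad \chi=\ln(\rho/z).
\]
Both functions are smooth across $\Str$, which is located at $\rho=0$, and $|\rho|$
is the squared Einstein-frame radius. Maxwell's equations give a constant charge
$q$; if there is also a magnetic charge, $q^2=q_e^2+q_m^2$. The angular Einstein
equation, the scalar equation and the trace-free part of the $(ab)$ equations become
\begin{equation}\label{cov}
 \Box\rho=2(\rho-q^2),\qquad \nabla^a(\rho\nabla_a\chi)=\Box\rho,\qquad
 \nabla_a\nabla_b\rho\doteq3\rho_{,(a}\chi_{,b)}-\tfrac32\rho\chi_{,a}\chi_{,b}.
\end{equation}
Here the derivatives refer to $\gamma_{ab}$, and $\doteq$ means equality of the
trace-free parts. The remaining equation follows from the Bianchi identity.
Equations (\ref{cov}) hold for either sign of $f$ and, by continuity, on $\Str$. They
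do not contain the functions $f$ and $h$, so all the theories are treated at once.

Where $\nabla\rho$ is spacelike we take $\rho$ as the radial coordinate and a time
$t$ orthogonal to it:
\[
 \gamma_{ab}dx^adx^b=(d\rho^2-v^2dt^2)/B,\qquad v,B>0 .
\]
Denoting partial derivatives by subscripts, we obtain from (\ref{cov})
\begin{align}
 (\ln v)_\rho&=2(\rho-q^2)/B, \label{e1}\\
 (\ln (B/v))_\rho&=3\chi_\rho-\tfrac32\rho\,(\chi_\rho^2+\chi_t^2/v^2), \label{e2}\\
 (\ln B)_t&=3\chi_t(1-\rho\chi_\rho), \label{e3}\\
 (\rho\chi_t/v)_t&=(v\rho\chi_\rho)_\rho-v_\rho . \label{e4}
\end{align}
The freedom of reparametrizing $t$ is removed by the condition $v(t,0)=1/2$.

\subsection{Wormhole solutions}

The static solutions that admit a conformal continuation form a subfamily of
Penney's solution \cite{Penney,br73,BG05}. In a suitable length unit they are
labelled by $a\in[0,1)$, with $q^2=a/4$. Define, for $-1<z<1$,
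\[
 w=\frac{(1-az)^2}{(1-z^2)^2},\qquad A=\frac{1+az}{1-az},\qquad
 C=2\,\frac{1+z^2}{1-z^2},\qquad K=C-A,\qquad \kappa=\frac1K .
\]
We have $K>0$ because $C\geq A+1/A$. With $D=z\,d/dz$,
\begin{equation}\label{id}
 DA=\tfrac12(A^2-1),\quad DC=\tfrac12(C^2-4),\quad
 DK=\tfrac12\big[K(C+A)-3\big],\quad D\ln|zw|=K .
\end{equation}
The solution of (\ref{e1})--(\ref{e4}), marked by the subscript 0, is
\begin{equation}\label{bg}
 \rho=zw,\qquad \chi_0=\ln w,\qquad v_0=\tfrac12K,\qquad
 B_0=\frac{K^2(1-az)^4}{4(1-z^2)^2},
\end{equation}
as is checked using (\ref{id}). Note that $1-\rho\,d\chi_0/d\rho=\kappa$. The
coordinate $\rho$ increases from $-\infty$ to $+\infty$, and so does the tortoise
coordinate $x=\int_0^\rho d\rho/v_0=2\int_0^z w\,dz$.

We assume that $z(\phi)$ covers the segment $[-1,1]$. The metric (\ref{ds}) with
$r^2=wz/f$ is then a wormhole with flat asymptotics at $z=\pm1$. The regions
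$z>0$ and $z<0$, in which $f>0$ and $f<0$, will be labelled by $+$ and $-$.

On $\Str$ we have $\gamma_{tt}=-1$. So $t$ is the proper time on $\Str$ divided by
its radius $r_0$, in any of the theories. To compare with \cite{BG05}, let $h_0$ be
the integration constant denoted there by $h$, and let $m=\sqrt{h_0^2+q^2}$. Our
length unit is $2(m+h_0)$, and
\begin{equation}\label{dict}
 a=\frac{m-h_0}{m+h_0},\qquad z=\frac{1-y}{1+y},\qquad
 t=\frac{h_0\,t_\infty}{(m+h_0)^2},
\end{equation}
where $y$ and $t_\infty$ are the radial and time coordinates of \cite{BG05}. Large
charges correspond to $a\to1$.

\section{Stability analysis}

\subsection{Problem setting}

For a time-dependent solution put $u=\chi-\chi_0(\rho)$ and $\beta=\ln(B/B_0(\rho))$.
From now on $\kappa$ and $z$ denote the background functions of $\rho$. By
(\ref{e1}), $(\ln v)_\rho=-e^{-\beta}\kappa_\rho/\kappa$. The other equations become,
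without any approximation,
\begin{align}
 (\rho u_t/v)_t-(v\rho u_\rho)_\rho&=v\kappa_\rho(e^{-\beta}-1)=:Q, \label{d1}\\
 \beta_t&=3u_t(\kappa-\rho u_\rho), \label{d2}\\
 \beta_\rho&=(1-e^{-\beta})\kappa_\rho/\kappa+3\kappa u_\rho
            -\tfrac32\rho\,(u_\rho^2+u_t^2/v^2). \label{d3}
\end{align}

In the linear approximation, (\ref{d2}) and (\ref{d3}) give $\beta=3\kappa X$ with
$X=u+{\rm const}$. The constant reflects the symmetry $\chi\to\chi+{\rm const}$ and
is zero for all perturbations considered below. Equation (\ref{d1}) turns into
\begin{equation}\label{master}
 4\rho^2X_{tt}=D^2X-3(D\kappa)X ,
\end{equation}
which agrees, up to units, with Eq.~(41) of \cite{BD25}. Since $r^2/e^\chi$ has a
fixed value on $\Str$, the radius of this sphere is perturbed by
\begin{equation}\label{dr}
 \delta r/r_0=\tfrac12X(t,0).
\end{equation}

For $X\propto e^{\Omega t}$, the point $z=0$ is a regular singular point with
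exponents $(0,0)$. One solution is analytic and nonzero there. All solutions
independent of it contain $\ln|z|$ and are excluded by (\ref{dr}). A \emph{growing mode}
of a region is a solution with ${\rm Re}\,\Omega>0$ that is bounded at $z=0$ and
decays at the infinity of this region.

Equation (\ref{master}) is invariant under $(z,a)\to(-z,-a)$. We therefore describe
both regions by $0<z<1$, replacing $a$ by $-a$ for the region $f<0$. The equation
reads $X_{tt}+H_\pm X=0$, where
\[
 HX=\frac{-(zX')'+3\kappa'X}{4zw^2}\quad\hbox{in}\quad L^2\big((0,1),\,4zw^2dz\big),
\]
and the prime is $d/dz$. Boundedness at $z=0$ selects the Friedrichs extension. For
$\sqrt\rho\,X$ as a function of $x$, this is a Schr\"odinger operator whose potential
is $-1/(4x^2)+O(1/x)$ as $x\to0$ and $O(x^{-3})$ as $x\to\infty$. So $H_\pm$ are
self-adjoint and bounded below, with essential spectrum $[0,\infty)$. The growing
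modes are their eigenfunctions with negative eigenvalues $-\Omega^2$.

\head{Theorem 1.} {\it For every charge:

{\rm(a)} each region has exactly one growing mode $X_\pm$, with an increment
$\Omega_\pm>0$;

{\rm(b)} $\Omega_->\sqrt3/2$, and $\Omega_+=\Omega_-<1$ if $q=0$;

{\rm(c)} $\Omega_+<\Omega_-$ if $q\ne0$.

\noindent A growing mode that is continuous on the whole wormhole exists if and only
if $q=0$.}

\medskip
The last statement follows from (a)--(c). Indeed, $X_\pm(0)\neq0$, so a continuous
mode is nonzero in both regions and requires $\Omega_+=\Omega_-$. For $q=0$ the even
extension of $X_+$ is analytic. Parts (a)--(c) are proved in the next two subsections.

\subsection{Growing modes in the two regions}

\head{Proof of (a).} We use a static solution of (\ref{master}), which comes from
varying the integration constants at fixed $q$. (Static solutions obtained in this way were
used for phantom wormholes in \cite{GGS}.) By (\ref{id}),
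\[
 D\kappa=\tfrac32\kappa^2-\tfrac12\kappa(A+C),\qquad
 D(A\kappa)=\tfrac32A\kappa^2-\tfrac12\kappa(1+AC).
\]
One more differentiation gives $D^2(A\kappa)=(3A\kappa-1)D\kappa$. Hence
\begin{equation}\label{zero}
 X_{\rm st}=3A\kappa-1=\frac{2\kappa\,(1+3az-3z^2-az^3)}{(1-az)(1-z^2)}
\end{equation}
solves $HX=0$ and is bounded at $z=0$. For $|a|<1$ the polynomial in (\ref{zero}) is
positive at $z=0$ and negative at $z=\pm1$. Its degree is at most three, so it has
exactly one root in $(0,1)$.

By Sturm's oscillation theorem for singular problems \cite{GST}, the dimension of the
spectral subspace of $H$ for $(-\infty,0)$ equals the number of interior zeros of the
solution of $HX=0$ that satisfies the boundary condition at $z=0$. This dimension is
therefore one. \qed

Being a ground state, the mode $X$ is positive on $[0,1)$. Put
\[
 \lambda=4\Omega^2,\qquad \Sigma=C-3\kappa,\qquad \nu=-DX/X-\Sigma/2 .
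\]
Equations (\ref{id}) give $\Sigma^2/4-D\Sigma/2-3D\kappa=1/4$, so the mode equation
becomes
\begin{equation}\label{ric}
 D\nu=\nu^2+\Sigma\nu+\tfrac14-\lambda\rho^2,\qquad \nu(0)=\tfrac12 .
\end{equation}
As $z\to1$ we have $\Sigma=o(\rho)$ and $\nu/\rho\to2\Omega$, because
$\sqrt\rho\,X\sim e^{-\Omega x}$ and $D=2\rho\,d/dx$.

The following lemma is our tool for estimating $\lambda$ and $\nu$. Its first part
is a form of Barta's inequality \cite{Barta}.

\head{Lemma 1.} {\it Let $\nu_*\ge0$ be smooth on $[0,1)$, with $\nu_*(0)=1/2$ and
$\nu_*=O(\rho)$ as $z\to1$. Put
\[
 \Lambda=\big(\nu_*^2+\Sigma\nu_*+\tfrac14-D\nu_*\big)/\rho^2 .
\]
Then $\Lambda=\lambda$ at some point of $(0,1)$. If $\Lambda$ is strictly decreasing,
then $\nu>\nu_*$ on $(0,1)$.}

\head{Proof.} Let $I=\exp[-\int_0^z(\nu+\nu_*+\Sigma)\,dz/z]$. The integral converges
since $\Sigma(0)=-1$. By (\ref{ric}),
\[
 I\,(\nu-\nu_*)=\int_0^zI\rho^2(\Lambda-\lambda)\,\frac{dz}{z}.
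\]
As $z\to1$, $I$ decays exponentially in $x$, while $\nu-\nu_*=O(x^2)$. So the integral
over $(0,1)$ vanishes, which proves the first claim. If $\Lambda$ is strictly
decreasing, the integrand is first positive and then negative, and all the partial
integrals are positive. \qed

For trial functions of the form $\nu_*=pK/2$, Eqs.~(\ref{id}) give
\begin{equation}\label{Lp}
 4\rho^2\Lambda=p(p+1)K^2-2K\,Dp-3p+1 .
\end{equation}

\head{Proof of (b).} In the region $f<0$ take $p=(1+az)^2/(1-z^2)$, with $a\geq0$. Put
\[
 \zeta=1-z^2,\qquad \sigma=\frac{az}{1+az}\in[0,\tfrac12),\qquad
 N=\zeta K=4-3\zeta+2\sigma\zeta .
\]
Then $1/p=(1-\sigma)^2\zeta$, $\rho=zp/\zeta$ and $K-2Dp/p=1-2\sigma$. Equation
(\ref{Lp}) becomes
\[
 4z^2\Lambda=N^2+N(1-2\sigma)(1-\sigma)^2\zeta^2-3(1-\sigma)^2\zeta^3
             +(1-\sigma)^4\zeta^4 .
\]
At fixed $\zeta$, the $\sigma$-derivative of the right-hand side is at least
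\[
 4N\zeta(1-\zeta)+6(1-\sigma)\zeta^3-4(1-\sigma)^3\zeta^4>0 .
\]
Setting $\sigma=0$, we therefore find
\[
 \Lambda\ge3+\tfrac14z^2(1+z^2)^2,
\]
with equality if $a=0$. Lemma 1 gives $\lambda_->3$. For $a=0$ the two problems
coincide, and it also gives $\lambda_\pm<4$. \qed

\subsection{Comparison of the increments}

We now prove part (c). Let $0<a<1$ and $0<z<1$, and put
\[
 b=\frac{1+az}{1-az}>1,\qquad j=b-\frac1b,\qquad J=b+\frac1b,\qquad d=C-J>0 .
\]
Then $A_\pm=b^{\pm1}$, $Db=bj/2$, and
\[
 K_-=b+d,\qquad K_+=\frac1b+d,\qquad \rho_+=\frac{\rho_-}{b^2},\qquad
 \Gamma:=K_+K_-=1+Jd+d^2 .
\]
The plan is to bound $\nu_-$ from below and then to use $b^{-4}\nu_-$ as a trial
function in the region $f>0$.

\head{Step 1.} {\it We have $\nu_->pK_-/2$, where $p=(4b-1/b)/3$.}

By Lemma 1 it suffices to show that $\Lambda$ decreases. In this step $K=K_-$, so
that $2DK=K^2+2K/b-3$. Differentiating (\ref{Lp}) and using $D\rho=K\rho$, we find
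$4\rho^2D\Lambda=-K\Delta$, where
\[
 \Delta=p(p+1)K^2-2\Big[(p+2)Dp+\frac{p(p+1)}b\Big]K
        +3p^2-3p+2+\frac{2Dp}b+2D^2p .
\]
Here $Dp=j(4b+b^{-1})/6$ and $D^2p=j(4b^2+b^{-2})/6$. Substitution of $K=b+d$ gives
$\Delta=\Delta_0+\Delta_1d+p(p+1)d^2$, with
\[
 \Delta_0=\frac{(b-1)\big[b(b-1)(8b^2+b-2)+2\big]}{3b^3},\qquad
 \Delta_1=j\Big[p^2-\frac{2(p+2)}{3b}\Big].
\]
Since $8b^2+b-2\ge\frac32(b+1)^2$, we have $\Delta_0\ge j^2/2$. Since $p\geq1$ and
$b\ge1$, we have $\Delta_1\ge-j$. Thus $\Delta\ge j^2/2-jd+2d^2>0$, as required.

\head{Step 2.} Apply Lemma 1 in the region $f>0$ with $\nu_*=b^{-4}\nu_-$, and write
$\nu_-=b^2G/2$. We use Eq.~(\ref{ric}) for $\nu_-$ together with
\[
 Db^{-4}=-2jb^{-4},\qquad \kappa_+-\kappa_-=j/\Gamma,\qquad 1-b^{-4}=jJ/b^2 .
\]
The result is
\begin{equation}\label{cmp}
 \rho_+^2(\lambda_--\Lambda)=\frac{jG}{4b^2}
    \Big[J\Big(G-\frac1G\Big)+\frac6\Gamma-4\Big].
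\end{equation}
If the square bracket is positive on $(0,1)$, then $\Lambda<\lambda_-$ everywhere, and
Lemma 1 gives $\lambda_+<\lambda_-$.

The bracket increases with $G$. By Step 1, $G>n(1+d/b)$, where $n=(4-b^{-2})/3$. At
$G=n(1+d/b)$, the bracket multiplied by $\Gamma/J$ equals
\begin{equation}\label{cubic}
 e_0+e_1d+e_2d^2+nd^3/b,
\end{equation}
where
\[
 e_0=n-\frac1n+\frac2J,\qquad e_1=b\Big(n-\frac1n\Big)+\frac{2n}b-4,\qquad
 e_2=n\Big(2+\frac1{b^2}\Big)-\frac4J .
\]
Since $e_0>0$, the polynomial (\ref{cubic}) is positive for $d>0$ provided that
$e_1\ge-2$ and $e_0e_2\ge1$.

\head{Step 3.} We check these two inequalities.

If $b\ge2$, then $n\ge5/4$, $n-1/n\ge9/20$ and $0<2/J\le4/5$. Hence
\[
 e_1\ge\frac{9b}{20}+\frac5{2b}-4\ge\frac{3}{\sqrt2}-4>-2,\qquad
 e_0e_2\ge\Big(\frac9{20}+\frac2J\Big)\Big(\frac52-\frac4J\Big)\ge\frac98 .
\]
The last product is concave in $2/J$ and equals $9/8$ at both ends of the range.

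If $b\le2$, put $s=1-b^{-2}\le3/4$. Then $n=1+s/3\le5/4$, so $n-1/n\ge3s/5$. Also
\[
 1-\frac2J=\frac{s^2b^4}{(b+1)^2(b^2+1)}\le\frac{16s^2}{45}\le\frac{4s}{15}.
\]
Thus $e_0\ge1+s/3$ and $e_2\ge1-s^2/3\ge1-s/4$, whence $e_0e_2\ge1$. Finally,
$2b/(b+1)\le(b+1)/2$ gives
\[
 e_1+2\ge s\Big(\frac{3b}5+\frac2{3b}-\frac{2b}{b+1}\Big)
      \ge s\Big(\frac b{10}+\frac2{3b}-\frac12\Big)
      \ge s\Big(\frac2{\sqrt{15}}-\frac12\Big)\ge0 .
\]
This completes the proof of Theorem 1. \qed

\subsection{Evolution of linear perturbations}

Take smooth initial data $X$, $X_t$ whose support is compact and does not meet $\Str$.
Suppose that a solution of (\ref{master}) is $C^2$ up to $z=0$ in one of the regions.
At each time it has compact support and belongs to the domain of $H_\pm$. It must
therefore coincide with the solution given by the spectral theorem. The data thus
fix the evolution of each region separately, and no freedom is left for matching the
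two. Normalize the modes $X_\pm$ to unity and put
\[
 \alpha_\pm=\tfrac12X_\pm(0)\,
     \big\langle X_\pm,\;X+\Omega_\pm^{-1}X_t\big\rangle_\pm\Big|_{t=0},
\]
where $\langle\cdot,\cdot\rangle_\pm$ is the scalar product in the corresponding region.

\head{Theorem 2.} {\it For every charge, the radii $r_\pm$ of $\Str$ calculated from
its two sides obey
\begin{equation}\label{jump}
 \frac{r_+-r_-}{r_0}=\tfrac12\big(\alpha_+e^{\Omega_+t}-\alpha_-e^{\Omega_-t}\big)+O(t),
 \qquad t\to\infty .
\end{equation}
For all data outside one hyperplane, this mismatch grows faster than
$e^{\sqrt3\,t/2}$. If $q\ne0$, it grows exponentially unless $\alpha_+=\alpha_-=0$.}

\head{Proof.} In each region split $X$ into its projection on $X_\pm$ and a remainder
$\widetilde X$. By Theorem 1(a), $H\ge0$ on the orthogonal complement of $X_\pm$.
There $\|\cos t\sqrt H\|\le1$ and $\|H^{-1/2}\sin t\sqrt H\|\le t$. The data lie in
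the domain of $H$, so $\|\widetilde X\|+\|H\widetilde X\|=O(t)$.

Choose $k>\Omega_-^2$. Let $Y$ be the solution of the differential equation $(H+k)Y=0$
that decays at infinity and behaves as $-\ln z$ at $z=0$. It is square integrable,
and Green's identity gives
\[
 \widetilde X(t,0)=\langle Y,(H+k)\widetilde X\rangle=O(t).
\]
The projection on $X_\pm$ contributes $\alpha_\pm e^{\Omega_\pm t}+O(1)$ at $z=0$. With
(\ref{dr}) this proves (\ref{jump}). The other claims follow from Theorem 1(b,c). The
hyperplane is $\alpha_-=0$ for $q\ne0$ and $\alpha_+=\alpha_-$ for $q=0$. \qed

For $q\ne0$, a perturbation that stays continuous at all times thus has no growing
part. This is the sense in which the stability conclusion of \cite{BD25} holds. Generic
initial data, however, do not stay continuous.

\subsection{Nonlinear perturbations}

We now show that the loss of regularity persists in the full theory. Let $\eta(\rho)$
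be a nonzero smooth function with compact support on one side of $\Str$, not meeting
$\Str$. Let $x_1>0$ be the smallest value of $|x|$ on this support. Consider the
time-symmetric data
\begin{equation}\label{data}
 \chi=\chi_0+\varepsilon\eta,\qquad \chi_t=0\qquad(t=0).
\end{equation}
By (\ref{e1}) and (\ref{e2}), the constraint is the linear equation
\[
 B_\rho=2(\rho-q^2)+B\big(3\chi_\rho-\tfrac32\rho\chi_\rho^2\big),
\]
which we solve with $B(0)=B_0(0)$. On the unperturbed side, and for $|x|\le x_1$, the
data are exactly static. Beyond the support, $B=B_0[1+O(\varepsilon)\kappa]$, since
$B_0\kappa$ solves the homogeneous equation there. The function $\kappa$ is bounded and
decays as $1/r$. For small $\varepsilon$ we thus have smooth, asymptotically flat
wormhole data with the same charge. As $\varepsilon\to0$, they tend to the static data
with all derivatives.

\head{Theorem 3.} {\it Let the charge be arbitrary and let $\varepsilon\ne0$ be small.
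In any smooth, spherically symmetric, globally hyperbolic future development of the
data {\rm(\ref{data})}, the world tube of $\Str$ has a proper duration of at most
$r_0x_1$. The bound does not depend on $\varepsilon$, and $x_1$ can be chosen
arbitrarily small.}

\medskip
The proof rests on two uniqueness statements, one in the time direction and one in
the radial direction. In both, we are given a $C^2$ solution of
(\ref{e1})--(\ref{e4}) on a compact domain, and $c$ denotes constants that may depend
on this solution. We write them for $\rho\ge0$; the reflection
$(\rho,a)\to(-\rho,-a)$ gives the other side. By (\ref{d3}),
\begin{equation}\label{br}
 |\beta_\rho|\le c\,(|\beta|+|u_\rho|+|u_t|).
\end{equation}
If $u=\beta=0$ in a domain adjoining $\Str$, then (\ref{e1}) gives $v=v_0$, and the
solution is the static one there.

\head{Lemma 2.} {\it Consider the domain $0\le t\le t_1$, $0\le\rho\le\rho_1(t)$, where
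$\rho_1>0$ and $d\rho_1/dt=-v$. Suppose that $\kappa-\rho u_\rho>0$ in it. If
$u=u_t=\beta=0$ at $t=0$, then $u=\beta=0$ in the whole domain.}

\head{Proof.} With integrals over $0\le\rho\le\rho_1(t)$, put
\[
 \mathcal E=\tfrac12\int\rho\,(u_t^2/v+vu_\rho^2)\,d\rho,\qquad
 \mathcal M=\int\rho\beta^2d\rho .
\]
Equation (\ref{d2}) gives $\dot{\mathcal M}\le c(\mathcal E+\mathcal M)$. Multiply
(\ref{d1}) by $u_t$ and integrate. There is no flux at $\rho=0$, and the boundary term
at $\rho_1$ is $-\frac12\rho(u_t-vu_\rho)^2\le0$. Hence
\[
 \dot{\mathcal E}\le c\,\mathcal E+\int Qu_t\,d\rho .
\]
The last integral lacks the weight $\rho$ and cannot be estimated by $\mathcal E$
directly. However, by (\ref{d2}),
\[
 Qu_t=-\frac{v\kappa_\rho}{3(\kappa-\rho u_\rho)}\;\partial_t(e^{-\beta}-1+\beta).
\]
The coefficient is $C^1$, and $0\le e^{-\beta}-1+\beta\le c\beta^2$. Integration by
parts in $t$ yields
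\begin{equation}\label{en}
 \mathcal E(t)\le c\,\mathcal P(t)+c\int_0^t(\mathcal E+\mathcal P)\,dt,\qquad
 \mathcal P:=\beta^2\big|_{\rho_1}+\int\beta^2d\rho .
\end{equation}
To estimate $\mathcal P$, use the identities
\[
 \rho_1^2\beta^2\big|_{\rho_1}=2\mathcal M+2\int\rho^2\beta\beta_\rho\,d\rho,\qquad
 \int\beta^2d\rho=\rho_1\beta^2\big|_{\rho_1}-2\int\rho\beta\beta_\rho\,d\rho .
\]
By (\ref{br}), $\int\rho\beta_\rho^2d\rho\le c(\mathcal E+\mathcal M)$. The
Cauchy--Schwarz inequality then gives
$\mathcal P\le\mu\,\mathcal E+c_\mu\mathcal M$ for every $\mu>0$. Taking $\mu$ small,
we obtain from (\ref{en}) and the bound on $\dot{\mathcal M}$ that
\[
 \mathcal E+\mathcal M\le c\int_0^t(\mathcal E+\mathcal M)\,dt .
\]
By Gr\"onwall's lemma, $\mathcal E=\mathcal M=0$. \qed

\head{Lemma 3.} {\it Consider the triangle in $\rho\ge0$ bounded by a segment of the
line $\rho=0$ and the two converging light rays through its ends. If $u=\beta=0$ on the
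segment, then $u=\beta=0$ in the triangle.}

\head{Proof.} On the segment $u_t=0$, and (\ref{d1}) gives $vu_\rho=-Q=0$. Put
$e=\frac12(vu_\rho^2+u_t^2/v)$, and let $\mathcal N(\rho)$ be the integral of $e$ over
$t$ across the triangle. Then $\mathcal N(0)=0$. Multiplying (\ref{d1}) by
$u_\rho/\rho$, we find
\[
 e_\rho-\Big(\frac{u_\rho u_t}v\Big)_t\le ce-\frac{vu_\rho^2+Qu_\rho}{\rho}
   \le ce+\frac{Q^2}{4v\rho}.
\]
Since $\beta(t,0)=0$, inequality (\ref{br}) with the Gr\"onwall and Cauchy--Schwarz
inequalities gives
\[
 Q^2\le c\beta^2\le c\rho\int_0^\rho e\,d\rho .
\]
The boundary terms on the light rays are nonpositive because $e\ge|u_\rho u_t|$. Hence
$d\mathcal N/d\rho\le c\,\mathcal N+c\int_0^\rho\mathcal N\,d\rho$, and
$\mathcal N\equiv0$. It follows that $u=\beta=0$. \qed

\head{Proof of Theorem 3.} Let the perturbation lie in $\rho>0$; the other case is the
same. We work in the two-dimensional space of symmetry spheres, where $\Str$ is a
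curve. For a point $P$ on this curve, let $\mathcal T(P)$ be the part of its causal past
that lies on or after the initial slice. This set is compact by global hyperbolicity.

Suppose that the solution in $\mathcal T(P)$ is the static one. Then $\nabla\rho$ is
spacelike and $\kappa-\rho u_\rho>0$ on $\mathcal T(P)$. By continuity, the coordinates
$(t,\rho)$ exist, and the same inequality holds, in a neighbourhood of $\mathcal T(P)$.
This neighbourhood contains $\mathcal T(P')$ for all slightly later points $P'$ of
$\Str$. In particular, the argument below is not limited by the choice of coordinates.

If $t(P)<x_1$, the data on the base of $\mathcal T(P')$ are static. Lemma 2, applied on
both sides, shows that the solution is static in $\mathcal T(P')$. The property of being
static also passes to limits of points $P$, and it holds at the initial point. So the
solution is static in $\mathcal T(P)$ for every point $P$ of $\Str$ with proper time at
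most $r_0x_1$.

Now assume that the development contains the point $P$ with $t(P)=x_1$, and take $P'$
with $t(P')=T>x_1$ as above. On the side $\rho\le0$ the data are static everywhere.
Lemma 2 therefore gives $u=\beta=0$ on $\Str$ for $0\le t\le T$.

At $t=0$ we have $\chi_t=0$, and then $B_t=v_t=0$ by (\ref{e3}) and (\ref{e1}). The even
extension of the solution to $t<0$ is thus a $C^2$ solution. Apply Lemma 3 to it, with
the segment $|t|\le T$. The solution is then static in the triangle $x\ge0$,
$|t|+x\le T$. At $t=0$ this means that $\eta=0$ for $0\le x\le T$, which contradicts the
definition of $x_1$. So the point $P$ does not belong to the development. \qed

\subsection{Discussion and an estimate}

The two lemmas explain the mechanism. The unperturbed region receives nothing through
$\Str$ and remains static, so it holds the radius of $\Str$ fixed. A wave arriving from
the other region must change this radius. The same degeneracy that removes the smooth
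growing mode at $q\neq0$ thus prevents the wormhole from responding smoothly to the wave.

Theorem 3 asserts that no smooth, spherically symmetric continuation exists. It does not
say what replaces it: we have studied neither weak solutions nor nonspherical ones. In
linear theory the answer is the discontinuity (\ref{jump}). We have also not treated the
trapped-ghost surfaces of \cite{TG26}, where the equations are different.

It remains to express the increments in physical units. By (\ref{dict}), their values
with respect to the time $t_\infty$ are $\Omega_\pm h_0/(m+h_0)^2$. For $q=0$, the
eigenvalue used in \cite{BG04,BG05} is $E=-\Omega^2/16$, and Theorem 1(b) gives
\[
 -\tfrac1{16}<E<-\tfrac3{64}\approx-0.0469 .
\]
This agrees with the numerical value $-0.048$ and sharpens the variational bound
$-0.039$ of \cite{BG04}.

At large charges the redshift factor $h_0/(m+h_0)^2$ is small compared with $1/m$. A
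decrease of the increment with respect to $t_\infty$, as reported in \cite{BG05}, is
therefore not a sign of stabilization. In proper time on $\Str$, the $e$-folding time
of the faster mode satisfies
\begin{equation}
 \tau=r_0/\Omega_-<2r_0/\sqrt3
\end{equation}
for all charges and all the theories considered. For $r_0=10^6$ km it is less than four
seconds.

\end{document}
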